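\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MD}{M(D(\mu))}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the corona theorem for $D(\mu)$]
{A short proof of the corona theorem for the Dirichlet-type space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note uses an explicit formula in the Hardy space $H^2$ to reprove Luo's
corona theorem for the Dirichlet-type space $D(\mu)$ with an arbitrary positive
superharmonic weight: for multipliers $f_1,\dots,f_n$ of $D(\mu)$ with
$\inf_{\D}\sum_j|f_j|>0$, the equation
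\[
f_1g_1+\dots+f_ng_n=1
\]
can be solved in multipliers of $D(\mu)$. Our solution does not depend on $\mu$.
It is bounded, and its local Dirichlet integral at each point is at most a
constant times that of the data. The proof needs no complete Nevanlinna-Pick
kernels, no Cauchy duality and no solution of a $\overline{\partial}$-equation,
and it does not assume Carleson's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The space $D(\mu)$}

Let $\D$ be the unit disk with normalized area measure $dA$, and let $\T$ be the
unit circle with normalized arclength $dm$. For $z\in\D$ put
\[
U_\lambda(z)=\frac{1}{1-|\lambda|^2}
\log\left|\frac{1-\overline{\lambda}z}{z-\lambda}\right|^2
\quad(\lambda\in\D),\qquad
U_\lambda(z)=\frac{1-|z|^2}{|z-\lambda|^2}\quad(\lambda\in\T).
\]
A finite positive Borel measure $\mu$ on $\overline{\D}$ determines the
superharmonic weight $U_\mu=\int U_\lambda\,d\mu(\lambda)$. The Dirichlet-type
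space $D(\mu)$ is the Hilbert space of those $h\in H^2$ for which
\[
\|h\|_{D(\mu)}^2=\|h\|_{H^2}^2+\int_\D|h'|^2U_\mu\,dA<\infty .
\]
(For $\mu\ne0$, every holomorphic $h$ with a finite integral lies in $H^2$.)
These spaces are due to Richter \cite{Ri91} for measures on $\T$ and to Aleman
\cite{Al93} in general. By Tonelli's theorem,
\begin{equation}\label{norm}
\|h\|_{D(\mu)}^2=\|h\|_{H^2}^2+\int_{\overline{\D}}D_\lambda(h)\,d\mu(\lambda),
\quad\text{where}\quad D_\lambda(h)=\int_\D|h'|^2U_\lambda\,dA
\end{equation}
is the local Dirichlet integral. From the theory of these spaces we take only the
local Douglas formula (\cite{RS91}, \cite[Theorem IV.1.9]{Al93}): if $h\in H^2$
and $\lambda\in\overline{\D}$, then $D_\lambda(h)$ is finite exactly when
$h=a+(z-\lambda)q$ with $a\in\C$ and $q\in H^2$, and in that case
\begin{equation}\label{douglas}
D_\lambda(h)=\|q\|_{H^2}^2 .
\end{equation}

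\subsection{Corona principle for $\MD$}

Write $\MD$ for the Banach algebra of functions $\phi$ such that
$\phi D(\mu)\subseteq D(\mu)$. Point evaluations identify $\D$ with a subset of
its maximal ideal space. Our aim is a short proof of the following theorem of Luo
\cite[Theorem 1.1]{Lu23}.

\begin{theorem}\label{main}
Let $\mu$ be a finite positive Borel measure on $\overline{\D}$. Whenever
\[
f_1,\dots,f_n\in\MD\quad\text{and}\quad\inf_{z\in\D}\sum_{j=1}^n|f_j(z)|>0,
\]
there are $g_1,\dots,g_n\in\MD$ with $\sum_{j=1}^nf_jg_j=1$. Equivalently, $\D$ is
dense in the maximal ideal space of $\MD$.
\end{theorem}

Several cases were known before \cite{Lu23}.

\begin{itemize}
\item[$\rhd$] For $D(\mu)=H^2$ this is Carleson's theorem \cite{Ca62}. Wolff's
proof is presented in \cite{Gam80,Ga81}, and bounds independent of $n$ are due to
Rosenblum \cite{Ro80} and Tolokonnikov \cite{To80}.

\item[$\rhd$] For the classical and the power weighted Dirichlet spaces, see
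Tolokonnikov \cite{To91} and Xiao \cite{Xi98}. Infinitely many functions are
treated in \cite{Tr04,KT13}.

\item[$\rhd$] For a finite sum of point masses on $\T$, see Luo \cite{Lu14}.
\end{itemize}

For general $\mu$, the only earlier proof known to us is that of \cite{Lu23}. It
first reduces the problem to solving $\sum f_jg_j=h$ in $D(\mu)$. This step
combines Shimorin's theorem that $D(\mu)$ has a complete Nevanlinna-Pick kernel
\cite{Sh02} with the Toeplitz corona theorem for such kernels. It then identifies
the Cauchy dual of $D(\mu)$, finds the multipliers of that dual, and estimates
solutions of $\overline{\partial}$-equations by duality.

We avoid all of these steps by working in $H^2$. Let $T:H^2(\C^n)\to H^2$ be given
by $Tu=\sum f_ju_j$. After $f=(f_1,\dots,f_n)$ is multiplied by a large constant,
we have $TT^*\ge2I$. Our solution is
\begin{equation}\label{formula}
g=\frac{T^*k}{1+k},\qquad k=(TT^*-I)^{-1}1 .
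\end{equation}
Two applications of the product rule for difference quotients show that
\begin{equation}\label{key}
\sum_{j=1}^nD_\lambda(g_j)\le9\sum_{j=1}^nD_\lambda(f_j)
\quad\forall\ \lambda\in\D .
\end{equation}
It follows quickly that $g$ multiplies every space $D(\mu)$ that $f$ multiplies.

Formula \eqref{formula} is not new. It is the central, or maximum entropy,
solution from commutant lifting theory, and it is known to be bounded; see
\cite[Theorem IV.6.6]{FFGK98} and \cite[Theorem 2.1 and Lemma 3.2]{FHK14}. We
verify this directly. The invertibility of $TT^*$ is the classical $H^2$ corona
theorem, which we prove by a dual form of Wolff's argument (compare
\cite{Gam80,TW05}). The general idea that a canonical $H^\infty$ solution may
inherit the regularity of the data is familiar from the work of Peller and
Khrushchev on best approximation \cite{PK82}. What we add is the estimate
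\eqref{key}, which we have not seen elsewhere, and its use in Theorem \ref{main}.

In \S\ref{s2} we construct $g$ and show that it is a multiplier. In \S\ref{s3} we
deduce the corona theorem, with a bound whose constant depends on neither $n$ nor
$\mu$.

Throughout, $|a|$ and $(a,b)=\sum a_j\overline{b_j}$ are the Euclidean norm and
inner product, and $a\cdot b=\sum a_jb_j$. The symbols $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ without subscript refer to scalar or vector valued
$L^2(m)$, and $\|f\|_\infty=\sup_\D|f|$. For vector valued $h$, the quantities
$D_\lambda(h)$ and $\|h\|^2_{D(\mu)}$ are summed over the components.

\section{Central solution and multiplier algebra}\label{s2}

\subsection{Central solution}

For $f\in H^\infty(\C^n)$ define $T:H^2(\C^n)\to H^2$ by $Tu=f\cdot u$. Then
$T^*k=P_+(\overline{f}k)$, where $P_+$ is the orthogonal projection of $L^2$ onto
$H^2$.

\begin{lemma}\label{hardy}
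If $0<\delta\le|f|\le1$ on $\D$, then $\|k\|\le13\,\delta^{-4}\|T^*k\|$ for all
$k\in H^2$.
\end{lemma}

\begin{proof}
By density we may take $k$ to be a polynomial. Replacing $f(z)$ by $f(rz)$ and
letting $r\to1$ with dominated convergence, we may also take $f$ holomorphic near
$\overline{\D}$. Put $d\nu=\log(1/|z|^2)\,dA$, so that Green's formula reads
\begin{equation}\label{green}
\int_\T\psi\,dm=\psi(0)+\int_\D\partial\overline{\partial}\psi\,d\nu
\quad\forall\ \psi\in C^2(\overline{\D}).
\end{equation}
Every scalar or vector valued $p$ holomorphic near $\overline{\D}$ satisfies
\begin{equation}\label{lp}
\|p'\|_{L^2(\nu)}\le\|p\|,\qquad
\big\|\,|p|\,|f'|\,\big\|_{L^2(\nu)}\le2\|p\|.
\end{equation}
The first inequality comes from \eqref{green} with $\psi=|p|^2$. The second
follows from the first, because $p\otimes f'=(p\otimes f)'-p'\otimes f$ and
$|f|\le1$. For vectors $a,b$ let $a\wedge b=(a_ib_j-a_jb_i)_{i<j}$. Lagrange's
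identity says that
\begin{equation}\label{lagrange}
(a\wedge b,a\wedge c)=|a|^2(b,c)-(b,a)(a,c),
\quad\text{and so}\quad|a\wedge b|\le|a|\,|b|.
\end{equation}

The function $x=T^*k$ is a polynomial, and on $\T$ we have
\[
f\overline{k}=\overline{x}+w\quad\text{with}\quad w\in H^2(\C^n),\quad w(0)=0 .
\]
Being real analytic on $\T$, the function $w$ is holomorphic near
$\overline{\D}$. Set
\[
W=f\wedge w,\qquad s=\frac{(w,f)}{|f|^2}.
\]
On $\T$ we have $W=-f\wedge\overline{x}$ and
$\overline{k}=s+(\overline{x},f)/|f|^2$. Hence
\begin{equation}\label{boundary}
\|W\|\le\|x\|,\qquad
\|k\|^2\le\left|\int_\T ks\,dm\right|+\delta^{-1}\|k\|\,\|x\| .
\end{equation}
In $\D$, \eqref{lagrange} gives $\overline{\partial}s=(W,f\wedge f')/|f|^4$.
Therefore
\begin{align*}
|\partial\overline{\partial}(ks)|
&=\left|\frac{\big((kW)',f\wedge f'\big)}{|f|^4}
-\frac{2\,(kW,f\wedge f')\,(f',f)}{|f|^6}\right|\\
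&\le\delta^{-4}\Big(|k'|\,|W|\,|f'|+|W'|\,|k|\,|f'|+2\,|k|\,|W|\,|f'|^2\Big).
\end{align*}
Since $s(0)=0$, we obtain from \eqref{green}, the Cauchy-Schwarz inequality and
\eqref{lp} that
\[
\left|\int_\T ks\,dm\right|\le(2+2+8)\,\delta^{-4}\|k\|\,\|W\| .
\]
Together with \eqref{boundary}, this proves the lemma.
\end{proof}

For $\lambda\in\D$ and scalar or vector valued $h\in H^2$, let
\[
L_\lambda h=\frac{h-h(\lambda)}{z-\lambda}
=\sum_{j\ge0}\lambda^j(S^*)^{j+1}h,
\]
where $S$ is multiplication by $z$. Then $\|L_\lambda\|\le(1-|\lambda|)^{-1}$, and
$D_\lambda(h)=\|L_\lambda h\|^2$ by \eqref{douglas}. We need three elementary
identities:
\begin{gather}
L_\lambda T^*=T^*L_\lambda,\label{commute}\\
L_\lambda(\phi h)=\phi\,L_\lambda h+h(\lambda)\,L_\lambda\phi,\label{leibniz}\\
\int_\T|h|^2\,\frac{1-|\lambda|^2}{|z-\lambda|^2}\,dm
=|h(\lambda)|^2+(1-|\lambda|^2)\|L_\lambda h\|^2.\label{poisson}
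\end{gather}
The first holds because $TS=ST$, and the second is immediate from the definition.
For the third, expand $|h-h(\lambda)|^2$ and integrate against the Poisson kernel.

The next lemma is the heart of the proof.

\begin{lemma}\label{central}
Suppose $f\in H^\infty(\C^n)$ and $TT^*\ge2\gamma^2I$ for some $\gamma>0$. Then
there is $g\in H^\infty(\C^n)$ such that
\[
f\cdot g=1,\qquad\|g\|_\infty\le\gamma^{-1},\qquad
\|L_\lambda g\|\le3\gamma^{-2}\|L_\lambda f\|\quad\forall\ \lambda\in\D .
\]
\end{lemma}

\begin{proof}
Replacing $(f,g)$ by $(f/\gamma,\gamma g)$, we may assume $\gamma=1$. Then
$B=TT^*-I\ge I$. Put
\[
k=B^{-1}1,\qquad u=T^*k,\qquad v=f\cdot u=1+k .
\]

First we show that $|u|<|v|$ in $\D$. For $j\ge0$,
\[
\langle z^ju,u\rangle=\langle T(z^ju),k\rangle=\langle z^jv,v-1\rangle,
\quad\text{that is,}\quad
\int_\T z^j\big(|v|^2-|u|^2\big)\,dm=\langle z^jv,1\rangle .
\]
The right side vanishes for $j\ge1$. So the real integrable function
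$|v|^2-|u|^2$ is equal a.e.\ on $\T$ to the constant
$v(0)=1+\langle k,Bk\rangle\ge1$. Fix $\lambda\in\D$ and let $q=L_\lambda k$. Then
\[
L_\lambda v=q,\qquad L_\lambda u=T^*q,
\]
the latter by \eqref{commute}. Applying \eqref{poisson} to $v$ and to $u$ and
subtracting, we get
\[
|v(\lambda)|^2-|u(\lambda)|^2
=v(0)+(1-|\lambda|^2)\big(\|T^*q\|^2-\|q\|^2\big)\ge1 .
\]
Thus $g=u/v$ is holomorphic in $\D$, with $|g|<1$ and $f\cdot g=1$.

Next we apply the product rule \eqref{leibniz} to $v=f\cdot u$ and to $u=gv$:
\[
q=TT^*q+u(\lambda)\cdot L_\lambda f,\qquad
T^*q=gq+v(\lambda)L_\lambda g .
\]
The first equation says that $Bq=-u(\lambda)\cdot L_\lambda f$. Since $B\ge I$, we
have $\|q\|\le\|Bq\|$ and $\|T^*q\|^2=\langle Bq,q\rangle+\|q\|^2\le2\|Bq\|^2$.
The second equation now gives
\[
|v(\lambda)|\,\|L_\lambda g\|\le\|T^*q\|+\|q\|\le3\|Bq\|
\le3\,|u(\lambda)|\,\|L_\lambda f\| .
\]
As $|u(\lambda)|<|v(\lambda)|$, we conclude that
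$\|L_\lambda g\|\le3\|L_\lambda f\|$.
\end{proof}

\subsection{Multiplier algebra}

The measure $\mu$ enters only at this point.

\begin{prop}\label{transfer}
Let $f,g\in H^\infty(\C^n)$ satisfy $\|L_\lambda g\|\le C\|L_\lambda f\|$ for all
$\lambda\in\D$, where $C>0$, and put $C'=\|g\|_\infty+C\|f\|_\infty$. Then
\[
\|gh\|_{D(\mu)}\le C\|fh\|_{D(\mu)}+C'\|h\|_{D(\mu)}\quad\forall\ h\in D(\mu).
\]
\end{prop}

\begin{proof}
For $\lambda\in\D$, the product rule \eqref{leibniz} gives
\begin{align*}
\|L_\lambda(gh)\|&\le\|g\|_\infty\|L_\lambda h\|+C\,|h(\lambda)|\,\|L_\lambda f\|,\\
|h(\lambda)|\,\|L_\lambda f\|&\le\|L_\lambda(fh)\|+\|f\|_\infty\|L_\lambda h\| .
\end{align*}
Hence
\begin{equation}\label{local}
D_\lambda(gh)^{1/2}\le C\,D_\lambda(fh)^{1/2}+C'D_\lambda(h)^{1/2}.
\end{equation}
This inequality extends to $\lambda\in\T$ because of the standard fact that
\[
\lim_{r\to1^-}D_{r\zeta}(p)=D_\zeta(p)\in[0,\infty]
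\quad\forall\ p\in H^2,\ \zeta\in\T,
\]
whose proof we recall. If $D_\zeta(p)=\infty$, it follows from Fatou's lemma,
since $U_{r\zeta}\to U_\zeta$ pointwise. Otherwise $p=a+(z-\zeta)q$ as in
\eqref{douglas}, and \eqref{leibniz} gives
$L_{r\zeta}p=q-\zeta(1-r)L_{r\zeta}q$. The contractions $(1-r)L_{r\zeta}$ tend to
$0$ on polynomials, and hence on all of $H^2$. So
$D_{r\zeta}(p)\to\|q\|^2=D_\zeta(p)$.

Thus \eqref{local} holds on $\overline{\D}$. Since also $\|gh\|\le C'\|h\|$, the
proposition follows from \eqref{norm} and Minkowski's inequality.
\end{proof}

\section{Corona principle}\label{s3}

Let $f=(f_1,\dots,f_n)\in\MD^n$. By the closed graph theorem, the map
$M_f:u\mapsto f\cdot u$ is bounded from $D(\mu)^n$ to $D(\mu)$, and
\[
\|f\|_{\MD}=\sup\big\{\|fh\|_{D(\mu)}:\ h\in D(\mu),\ \|h\|_{D(\mu)}\le1\big\}
<\infty .
\]
Let $N_z\in(0,\infty)$ be the norm of evaluation at $z\in\D$ on $D(\mu)$. Taking
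the supremum over the unit ball in $|f(z)|\,|h(z)|\le N_z\|fh\|_{D(\mu)}$, we see
that
\begin{equation}\label{sup}
\|f\|_\infty\le\|f\|_{\MD}.
\end{equation}
We now prove the fuller form \cite[Theorem 3.1]{Lu23} of Theorem \ref{main},
together with a bound.

\begin{theorem}\label{full}
For $f\in\MD^n$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $M_f$ maps $\MD^n$ onto $\MD$;
\item[\rm(ii)] $M_f$ maps $D(\mu)^n$ onto $D(\mu)$;
\item[\rm(iii)] $\delta=\inf_{z\in\D}|f(z)|>0$.
\end{itemize}
If they hold and $f$ is scaled so that $\|f\|_\infty=1$, then $f\cdot g=1$ has a
solution $g$, not depending on $\mu$, with
\begin{equation}\label{bound}
\|g\|_{\MD}\le2420\,\delta^{-8}\,\|f\|_{\MD}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (i), and choose $g\in\MD^n$ with $f\cdot g=1$. Then $h=M_f(gh)$ for every
$h\in D(\mu)$, which is (ii).

Assume (ii). By the open mapping theorem there is $c>0$ such that each $h$ in the
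unit ball of $D(\mu)$ equals $f\cdot u$ with $\|u\|_{D(\mu)}\le c$. Then
$|h(z)|\le cN_z|f(z)|$. The supremum over $h$ gives $|f(z)|\ge1/c$, which is
(iii).

Assume (iii), and scale $f$ so that $\|f\|_\infty=1$. By Lemma \ref{hardy},
\[
TT^*\ge\frac{\delta^8}{169}\,I\ge2\gamma^2I
\quad\text{with}\quad\gamma=\frac{\delta^4}{20}.
\]
Lemma \ref{central}, which does not involve $\mu$, provides $g$ such that
\[
f\cdot g=1,\qquad\|g\|_\infty\le20\,\delta^{-4},\qquad
\|L_\lambda g\|\le1200\,\delta^{-8}\|L_\lambda f\|\quad\forall\ \lambda\in\D .
\]
Proposition \ref{transfer} and \eqref{sup} show that $g\in\MD^n$ and that
\eqref{bound} holds. Finally, $\phi=M_f(g\phi)$ for every $\phi\in\MD$, which is
(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\sum_j|f_j|\le\sqrt n\,|f|$, the first assertion follows from the
implication (iii)$\Rightarrow$(i). Its equivalence with the density of $\D$ is the
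usual Gelfand theory argument (cf.\ \cite[Theorem V.1.8]{Ga81}), and we recall the
direction we need. If a character $\Phi$ were outside the closure of $\D$, there
would be $\phi_1,\dots,\phi_n\in\MD$ for which the functions
$f_j=\phi_j-\Phi(\phi_j)$ satisfy $\inf_\D\sum_j|f_j|>0$. Applying $\Phi$ to
$\sum_jf_jg_j=1$ would then give $0=1$.
\end{proof}

\begin{remark}
The finiteness of $n$ was not used in \S\ref{s2} or in the proof of
\eqref{bound}. With $\ell^2$ in place of $\C^n$, the same argument solves
$f\cdot g=1$, with the bound \eqref{bound}, for every sequence
$f=(f_j)_{j\ge1}$ with $\|f\|_{\MD}<\infty$, $\|f\|_\infty=1$ and
$\delta=\inf_\D|f|>0$. The case of infinitely many functions was left for future
work in \cite{Lu23}.
\end{remark}

\begin{remark}
We have not tried to optimize the power of $\delta$; the proof in \cite{Lu23}
gives a bound of order $n^3\delta^{-4}$ for contractive multipliers $f_j$. The
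constant $13\,\delta^{-4}$ in Lemma \ref{hardy} can be lowered to an absolute
multiple of $\delta^{-2}\log(e/\delta)$ (see \cite{TW05}). With that input, the
proof above replaces $2420\,\delta^{-8}$ in \eqref{bound} by an absolute multiple
of $\delta^{-4}\log^2(e/\delta)$.
\end{remark}

\end{document}
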